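\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Liquid drops of every mass under a scale-free repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isoperimetric problem in $\R^n$ with a surface tension and
the repulsive kernel $|x-x'|^{-\alpha}$, $0<\alpha<n$. Minimizers of large
mass are known not to exist for $\alpha\le2$. We show that, for general
surface tensions, this exponent is sharp: for every $\alpha\in(2,n)$ there
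is a surface tension for which minimizers exist for every mass. If
$\alpha\le3$, which covers all exponents in three dimensions, the Wulff
shape can be a spheroid. Equivalently, one can keep the Euclidean
perimeter and use the kernel $|A(x-x')|^{-\alpha}$ with an invertible
matrix $A$. Large minimizers are then filaments, and the aspect ratio
needed for their existence is of exact order $1/(\alpha-2)$. We also prove
that balls uniquely minimize the energy per unit mass in the isotropic
Coulomb model in $\R^4$. This determines the limiting energy per unit mass
of our Coulombic examples in all dimensions $n\ge5$.
\end{abstract}

\section{Introduction}

The liquid drop model describes the competition between a surface tension,
which holds a body together, and a long-range repulsion, which tends to
split it. For $n\ge2$, $\alpha\in(0,n)$ and a norm $\phi$ on $\R^n$, called
the surface tension, its energy is
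\begin{equation}\label{E}
 E_\phi(\Omega):=\int_{\partial^*\Omega}\phi(\nu)\,d\HH^{n-1}
 +\int_\Omega\int_\Omega\frac{dx\,dx'}{|x-x'|^\alpha}.
\end{equation}
It is minimized over sets $\Omega\subset\R^n$ of finite perimeter and
prescribed mass $|\Omega|=m$. Here $\partial^*\Omega$ is the reduced
boundary and $\nu$ is the outer normal.

In the isotropic case $\phi=|\cdot|$, Kn\"upfer and Muratov \cite{km1}
proved in the plane that minimizers are disks for small masses and do not
exist for large masses. The first statement extends to all $n$ and $\alpha$
\cite{km2,bc,f2m3}. The second was extended to $\alpha<2$ in all dimensions
in \cite{km2} (see also \cite{lo,fkn}), and to $\alpha=2$ by Frank and Nam
\cite{fn}. For $\alpha=1$ the exact threshold mass has recently been found
by Chodosh and Gianocca \cite{cg} for $n=3$ and by Luo and Wei \cite{lw}
for $n=2$.

The range $\alpha>2$, which contains the Coulomb kernel in every dimension
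$n\ge5$, has remained open; see \cite{fn,mpr}. Choksi, Neumayer and
Topaloglu \cite[Theorem 3.1]{cnt} proved non-existence for every surface
tension when $\alpha<2$, and pointed out that it is not known whether
\eqref{E} has minimizers of large mass for the remaining exponents.
Scaling suggests that it does not. Under dilations the non-local term
grows faster than the volume for every $\alpha<n$, so any fixed shape
prefers to split once it is large enough. Existence for all masses has
been known for kernels with fast decay \cite{rigot,bdt,cdr}, but, as far
as we are aware, not for any kernel comparable to $|x|^{-\alpha}$ with
$\alpha<n$.

We show that the scaling prediction fails. For every $\alpha\in(2,n)$ there
is a surface tension for which \eqref{E} has a minimizer of every mass.
Thus the restriction $\alpha\le2$ in the non-existence theorem for
\eqref{E} cannot be removed. For $\alpha\le3$ we also give an example with
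the Euclidean perimeter. Its kernel is positive, positive definite and
homogeneous, and it has all the structural properties listed in
\cite[Sec.~1]{km1} except full rotational invariance. Hence a proof of
non-existence for the isotropic model in $\R^3$, for any given
$\alpha>2$, must use some feature that a linear change of variables in
the kernel can destroy.

The mechanism is as follows. When a long filament is cut and its halves
are separated, the non-local energy released is of order
$\int_1^\infty s^{1-\alpha}ds$. This is finite exactly when $\alpha>2$, and
then the two new end faces may cost more than is gained. The difficulty
is that minimizers are not known in advance to be filaments, and that the
optimal cross-section is unknown. We use the non-existence theory itself,
in a lower dimension, to control the cross-sections. For a cylindrical
Wulff shape this leads to strict monotonicity of the energy per unit mass.
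For a spheroidal one, slow variations along the filament are too cheap for
that argument. There we decompose a minimizer into tubes and defects,
bound the number of defects independently of the mass, and show that any
two minimizers lower their energy by merging at their tips.

We do not settle the isotropic problem for $\alpha>2$, apart from exponents
close to $2$, for which non-existence persists. We also leave open whether
a smooth surface tension can be used when $\alpha>3$.

The results are stated in Sec.~\ref{s:state}, and Sec.~\ref{s:prelim}
contains the preliminaries. In Sec.~\ref{s:cyl} we prove existence for all
masses and all $\alpha>2$. Secs.~\ref{s:weak}--\ref{s:glue} treat
spheroidal Wulff shapes. In Sec.~\ref{s:coul} we find the optimal
cross-section in the Coulomb case.

\section{Statement of results}\label{s:state}

We write $e_\phi(m)$ for the infimum of $E_\phi$ over sets of mass $m$, and
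$P$ for the Euclidean perimeter.

\begin{theorem}[The critical exponent]\label{t:main}
Let $n\ge2$ and $0<\alpha<n$.
\begin{enumerate}
\item[(i)] If $\alpha\le2$, then for every surface tension $\phi$ there is
no minimizer of $E_\phi$ of sufficiently large mass.
\item[(ii)] If $\alpha>2$, then there is a surface tension $\phi$ such that
$E_\phi$ has a minimizer of every mass $m>0$.
\end{enumerate}
\end{theorem}

\noindent Part (i) is included for comparison. It is due to \cite{cnt} for
$\alpha<2$, and the argument of \cite{fn} gives the endpoint.

To make (ii) explicit, let $\alpha>2$ and let $k\ge1$ be the integer for
which
\[
 \beta:=\alpha-k\in(1,2].
\]
Put $d:=n-k$, so that $d>\beta$. We write $x=(y,z)\in\R^d\times\R^k$ and
$\nu=(\nu_y,\nu_z)$. Integrating the kernel in $z$ gives $b|y|^{-\beta}$,
where $b:=\int_{\R^k}(1+|z|^2)^{-\alpha/2}dz$. This leads to the problem
for the cross-section,
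\begin{equation}\label{f}
 f(a):=\inf_{S\subset\R^d,\ |S|=a}
 \Big\{P(S)+b\int_S\int_S\frac{dy\,dy'}{|y-y'|^\beta}\Big\},
 \qquad f_*:=\inf_{a>0}\frac{f(a)}a .
\end{equation}

\begin{theorem}[Cylindrical Wulff shapes]\label{t:cyl}
Let $2<\alpha<n$ and $\phi(\nu)=|\nu_y|+t|\nu_z|$. There is
$t_0=t_0(n,\alpha)$ such that for all $t>t_0$ the energy $E_\phi$ has a
minimizer of every mass, and $e_\phi(m)/m$ is strictly decreasing.
Moreover,
\begin{equation}\label{scaling}
 c\,m^{1-1/k}\le e_\phi(m)-f_*m\le C\,m^{1-1/k}\qquad\text{for }m\ge1,
\end{equation}
with $c,C>0$ depending only on $n$, $\alpha$ and $t$.
\end{theorem}

\noindent In particular, no set minimizes the energy per unit mass. This is
in contrast with the theorem of Frank and Lieb \cite{fl} for Gamow's model.

If $\alpha\le3$, then $k=1$. In this case we can use a quadratic surface
tension, and we can determine the order of the anisotropy that is needed.

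\begin{theorem}[Spheroidal Wulff shapes]\label{t:ell}
Let $2<\alpha\le\alpha_0$, where $\alpha_0\le3$ and $\alpha_0<n$. Let
$\phi(\nu)=(|\nu_y|^2+t^2\nu_z^2)^{1/2}$ with $t\ge1$. There are $c,C>0$,
depending only on $n$ and $\alpha_0$, with the following properties.
\begin{enumerate}
\item[(i)] If $t(\alpha-2)\le c$, there is no minimizer of $E_\phi$ of
sufficiently large mass.
\item[(ii)] If $t(\alpha-2)\ge C$, there is a minimizer of $E_\phi$ of every
mass. For $m\ge t$, almost every section $\{z=\mathrm{const}\}$ of a
minimizer has measure at most $C$, and the extent of the minimizer in the
$z$-direction lies between $cm$ and $Cm$.
\end{enumerate}
\end{theorem}

\noindent A linear change of variables moves the anisotropy into the kernel.

\begin{corollary}[Euclidean perimeter]\label{c:eucl}
Under the assumptions of Theorem \ref{t:ell}(ii), let $A(y,z)=(y,tz)$. Then
\[
 P(\Omega)+\int_\Omega\int_\Omega\frac{dx\,dx'}{|A(x-x')|^\alpha}
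\]
has a minimizer of every mass.
\end{corollary}

For the Coulomb kernel, $\alpha=n-2$ with $n\ge5$, we always have $d=4$ and
$\beta=2$. Our last result finds the optimal cross-section in this case.
It is a statement about the isotropic model in $\R^4$. It gives, for sets,
the sharp constant in the four-dimensional Coulomb version of the
interpolation inequality of \cite[Sec.~5]{km1}.

\begin{theorem}[The Coulomb energy in $\R^4$]\label{t:4d}
Every $S\subset\R^4$ of finite perimeter with $0<|S|<\infty$ satisfies
\begin{equation}\label{sharp}
 P(S)^2\int_S\int_S\frac{dy\,dy'}{|y-y'|^2}\ge\frac{32\pi^2}3|S|^3,
\end{equation}
with equality only for balls. Consequently, $f_*=(72\pi^2b)^{1/3}$ in
\eqref{scaling} when $\alpha=n-2$.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

We use standard facts on sets of finite perimeter \cite{maggi}. The first
three lemmas adapt known arguments: compactness as in \cite{fl,kmn,np},
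density estimates as in \cite{km2,lo}, and cutting by hyperplanes as in
\cite{fkn,fn}. We give the proofs because we need constants that are
uniform over a class of kernels.

Let $N\ge2$ and let $\phi$ be a norm on $\R^N$, with associated perimeter
$P_\phi$. Let $c_\phi$ be the sharp constant in the Wulff inequality
$P_\phi(\Omega)\ge c_\phi|\Omega|^{1-1/N}$. Let $K\ge0$ be even, locally
integrable, non-increasing along rays from the origin, and vanishing at
infinity. Put
\[
 I(U,U'):=\int_U\int_{U'}K(x-x')\,dx\,dx',\qquad
 \EE(\Omega):=P_\phi(\Omega)+I(\Omega,\Omega),
\]
and let $e(m)$ be the infimum of $\EE$ at mass $m$. In Lemmas \ref{l:dens}
and \ref{l:diam}, the constants depend only on $N$, $\phi$ and an upper
bound for $\int_{B_2}K$.

\begin{lemma}\label{l:gen}
The function $e$ is countably subadditive, and
\begin{equation}\label{lip}
 e(m)\le e(m-v)+2v\,e(m)/m\qquad\text{for }0<v<m.
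\end{equation}
For every $m>0$ there are at most countably many minimizers $\Omega_i$, of
masses $m_i>0$, with $\sum m_i=m$ and $\sum e(m_i)=e(m)$. In particular,
minimizers exist for all masses provided that
\begin{equation}\label{bind}
 e(m_1+m_2)<e(m_1)+e(m_2)
\end{equation}
whenever minimizers exist for both $m_1$ and $m_2$.
\end{lemma}

\begin{proof}
A dilation by $\lambda\ge1$ multiplies $\EE$ by at most $\lambda^{2N}$.
Hence $e(m)/m^2$ is non-increasing, which gives \eqref{lip}. Intersection
with a large ball increases neither term of $\EE$. Dilating afterwards, we
see that $e(m)$ is the infimum over bounded sets. Placing bounded sets far
apart gives subadditivity for finite sums, and \eqref{lip} extends it to
countable sums.

Let $\Omega^h$ be a minimizing sequence. Enumerate the cubes $Q^h_j$ of the
unit grid in order of decreasing $|\Omega^h\cap Q_j^h|$. The Sobolev
inequality in a cube bounds $\sum_j|\Omega^h\cap Q_j^h|^{1-1/N}$ uniformly
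in $h$. Therefore the cubes with $j>J$ carry mass $O((m/J)^{1/N})$,
uniformly in $h$. Along a subsequence, the offset between any two cubes
$Q^h_j,Q^h_{j'}$ is either eventually constant or tends to infinity. This
divides the indices into classes. Recentered at a cube of the $i$-th
class, the sets $\Omega^h$ converge in $L^1_{\rm loc}$, along a further
subsequence, to a set $\Omega_i$. The tail estimate gives
$\sum|\Omega_i|=m$. Lower semicontinuity and $K\ge0$ give
$\sum\EE(\Omega_i)\le e(m)$. By subadditivity equality holds, and each
$\Omega_i$ is a minimizer. Under \eqref{bind}, only one of them can have
positive mass.
\end{proof}

Given $\Omega$, we denote by $\Sigma$ the support of the measure
$\chi_\Omega\,dx$, and we assume that $\Omega\subset\Sigma$.

\begin{lemma}\label{l:dens}
We have
\begin{equation}\label{upper}
 e(m)\le c_\phi m^{1-1/N}+Cm .
\end{equation}
If $\Omega$ is a minimizer of mass $m$ and $x\in\Sigma$, then
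\begin{equation}\label{dens}
 |\Omega\cap B_1(x)|\ge c\min\{1,m\},\qquad P(\Omega;B_1(x))\le C.
\end{equation}
Finally, there is a constant $m_*\in(0,1]$ such that \eqref{bind} holds if
$m_2\le\min\{m_1,m_*\}$ and a minimizer of mass $m_1$ exists.
\end{lemma}

\begin{proof}
To get \eqref{upper}, test with one Wulff shape of diameter at most $2$,
or with the least possible number of equal ones placed far apart.

Let $\mu(r):=|\Omega\cap B_r(x)|>0$. For a.e.\ $r$,
\begin{equation}\label{cutball}
 \EE(\Omega\setminus B_r(x))\le
 e(m)-P_\phi(\Omega\cap B_r(x))+C\mu'(r).
\end{equation}
Suppose that $\mu(1)\le\eta\min\{1,m\}$ with $\eta$ small. By \eqref{lip},
\eqref{upper} and \eqref{cutball}, for a.e.\ $r<1$ we have
\[
 c_\phi\mu^{1-1/N}\le C\mu'+2\mu\,e(m)/m
 \le C\mu'+C\eta^{1/N}\mu^{1-1/N}.
\]
For small $\eta$ this gives $(\mu^{1/N})'\ge c$, hence $\mu(1)\ge c^N$, a
contradiction. Next, \eqref{cutball} and subadditivity give
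$P_\phi(\Omega\cap B_r(x))\le e(\mu(r))+C\mu'(r)\le C$ for a.e.\
$r\in(1,2)$. This proves \eqref{dens}.

By \eqref{upper} and the Wulff inequality, the non-local energy of a
minimizer of mass $m_1$ is at most $Cm_1$. Dilate this minimizer to mass
$(1+s)m_1$, where $s=m_2/m_1\le1$. Its perimeter is multiplied by at most
$1+(1-1/N)s$ and its non-local energy by at most $1+3s$. Hence
\[
 e(m_1+m_2)-e(m_1)\le(1-1/N)c_\phi m_2^{1-1/N}+Cm_2 .
\]
For small $m_2$ this is less than $c_\phi m_2^{1-1/N}\le e(m_2)$.
\end{proof}

We call $\Omega$ \emph{chained} if the open $1$-neighborhood of $\Sigma$ is
connected. By \eqref{dens}, a minimizer has compact support and is the
union of finitely many chained sets at positive distance from one
another. By subadditivity each of them is a minimizer, and their energies
add up to $e(m)$. We may therefore take the sets in Lemma \ref{l:gen} to be
chained. If $K>0$, every minimizer is chained.

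\begin{lemma}\label{l:diam}
Let $\Omega$ be a chained minimizer of mass $m$, and let $D$ be the
diameter of $\Sigma$. Then $D\le C\max\{1,m\}$. If $m\ge1$, then also
\begin{equation}\label{series}
 \sum_{1\le j\le D/8}j\,\inf_{B_{6j}}K\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$. For every integer $1\le j\le D/8$, the $1$-neighborhood of
$\Sigma$ meets $\partial B_{4j}(x)$. By \eqref{dens}, each of the disjoint
annuli $\{4j-2<|x'-x|<4j+2\}$ therefore contains mass at least
$c\min\{1,m\}$. This bounds $D$.

Now cut $\Omega$ by the hyperplane $\{x_i=s\}$. For a.e.\ $s$, subadditivity
gives
\[
 I(\Omega\cap\{x_i<s\},\Omega\cap\{x_i>s\})
 \le C\,\HH^{N-1}(\Omega\cap\{x_i=s\}).
\]
Integrating in $s$ and summing over $i$, we obtain
\[
 \int_\Omega\int_\Omega|x-x'|K(x-x')\,dx'\,dx\le Cm.
\]
Restricting the inner integral to the annuli gives \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
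For $K=|x|^{-\alpha}$ with $\alpha\le2$, the series in \eqref{series}
diverges. Hence minimizers have bounded diameter, and so bounded mass.
\end{proof}

The same argument shows that distant pairs can be omitted from the
problem for the cross-section without changing its value. This is where
we use $\beta\le2$.

\begin{lemma}\label{l:trunc}
There is $L\ge n$ such that every $S\subset\R^d$ of finite measure satisfies
\begin{equation}\label{trunc}
 P(S)+b\iint_{S\times S,\ |y-y'|\le L}\frac{dy\,dy'}{|y-y'|^\beta}
 \ge f(|S|).
\end{equation}
The ratio $f_*$ is attained by a set of diameter at most $L$. The number
$L$ depends only on $n$, $d$, a positive lower bound for $b$, and an upper
bound for $b\int_{B_2}|y|^{-\beta}dy$.
\end{lemma}

\begin{proof}
Apply the preceding lemmas in $\R^d$ with the Euclidean perimeter and
$K=b|y|^{-\beta}\chi_{\{|y|\le L\}}$. If $L$ is large, a chained minimizer
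of diameter greater than $L$ has mass at least $1$. Then \eqref{series}
gives $b\sum_{j\le L/8}j^{-1}\le C$, which is false for large $L$. So all
chained minimizers have diameter at most $L$, and their truncated energy
equals their full energy. Lemma \ref{l:gen} and the subadditivity of $f$
now give \eqref{trunc}. They also show that each value $f(a)$ is a sum of
energies of sets of diameter at most $L$ and total mass $a$.

It follows that $f_*$ is the infimum of $f(a)/a$ over $0<a\le|B_L|$. By
scaling, $f$ is non-decreasing and $f(a)/a^2$ is non-increasing, so $f$ is
continuous. Also, $f(a)/a\to\infty$ as $a\to0$. Thus the infimum is
attained at some $a$, and every set in the decomposition of this $f(a)$
has ratio $f_*$.
\end{proof}

For $\Omega\subset\R^d\times\R^k$ of finite measure and perimeter, let
$\Omega_z:=\{y:(y,z)\in\Omega\}$ and
\[
 g_\Omega(y,z):=|\Omega\cap(\Omega+(y,z))|,\qquad
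 T(\Omega):=\int_{\partial^*\Omega}|\nu_z|\,d\HH^{n-1}.
\]
Then $I(\Omega,\Omega)=\int Kg_\Omega$. The slicing and translation
formulas for $BV$ functions give
\begin{equation}\label{bv}
 \int_{\partial^*\Omega}|\nu_y|\,d\HH^{n-1}=\int P(\Omega_z)\,dz,\qquad
 |g_\Omega(y,z)-g_\Omega(y,z')|\le|z-z'|\,T(\Omega).
\end{equation}

\begin{lemma}\label{l:slice}
Suppose that $\int K(y,z)\,dz=b|y|^{-\beta}$. For $\rho\ge L$, put
$M_\rho:=\int_{\{|y|\le\rho\}}|z|K\,dy\,dz$. Then
\begin{multline*}
 \int P(\Omega_z)\,dz+\int_{\{|y|\le\rho\}}Kg_\Omega\,dy\,dz\\
 \ge\int f(|\Omega_z|)\,dz
 +b\int_{\{L<|y|\le\rho\}}\frac{g_\Omega(y,0)}{|y|^\beta}\,dy
 -M_\rho T(\Omega).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{bv}, replacing $g_\Omega(y,z)$ by
$g_\Omega(y,0)=\int|\Omega_{z'}\cap(\Omega_{z'}+y)|\,dz'$ changes the
left-hand side by at most $M_\rho T(\Omega)$. Now integrate $K$ in $z$ and
apply \eqref{trunc} to each section.
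\end{proof}

\section{Existence of minimizers for all masses}\label{s:cyl}

We prove Theorem \ref{t:cyl}, which contains Theorem \ref{t:main}(ii). The
strategy is to show that stretching a minimizer in $z$ lowers its energy
per unit mass.

\begin{proof}[Proof of Theorem \ref{t:cyl}]
Let $K=|x|^{-\alpha}$ and $e=e_\phi$. Since $\alpha>k+1$,
\[
 M:=M_L=\int_{\R^k}\frac{|z|\,dz}{(1+|z|^2)^{\alpha/2}}
 \int_{\{|y|\le L\}}|y|^{1-\beta}dy<\infty .
\]
We take $t_0:=(2k+1)M$. For a set $\Omega$ of mass $m$, write
\[
 a(z):=|\Omega_z|,\qquad T:=T(\Omega),\qquad
 F:=\int_{\{|y|>L\}}Kg_\Omega\,dy\,dz.
\]
Lemma \ref{l:slice} gives
\begin{equation}\label{low}
 E_\phi(\Omega)\ge\int f(a(z))\,dz+(t-M)T+F .
\end{equation}
The total variation of $a$ is at most $T$. Let $c_k$ be the Euclidean
isoperimetric constant in $\R^k$, with $c_1=2$. By the sharp Sobolev
inequality and H\"older's inequality,
\begin{equation}\label{sob}
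 T\ge c_k\|a\|_{L^{k/(k-1)}}\ge c_km^{-1/k}\int a^{1+1/k}\,dz>0,
\end{equation}
where the norm is that of $L^\infty$ if $k=1$.

Next consider products $S\times W$, where $|S|=s$ and $W\subset\R^k$ is a
ball of volume $m/s$. For these $g_{S\times W}(y,z)\le g_{S\times W}(y,0)$.
Optimizing over $S$, we obtain
\begin{equation}\label{prod}
 \frac{e(m)}m\le\frac{f(s)}s+tc_k\Big(\frac sm\Big)^{1/k}
 \qquad\text{for every }s>0.
\end{equation}
Put $s=a(z)$, multiply by $a(z)$ and integrate. By \eqref{sob}, this gives
$e(m)\le\int f(a)\,dz+tT$. Comparing with \eqref{low}, we see that every
minimizer satisfies
\begin{equation}\label{far}
 F\le MT.
\end{equation}

Let $\Omega$ be a minimizer, let $1<\mu^k\le2$, and put
$\Omega^\mu:=\{(y,\mu z):(y,z)\in\Omega\}$. This set has mass $\mu^km$, and
\[
 \mu^{-k}E_\phi(\Omega^\mu)=\int P(\Omega_z)\,dz+\frac{tT}\mu
 +\int K(y,z)\,g_\Omega(y,z/\mu)\,dy\,dz .
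\]
By \eqref{bv}, the part $|y|\le L$ of the last integral exceeds its value
at $\mu=1$ by at most $(1-1/\mu)MT$. The part $|y|>L$ is at most $\mu^kF$,
because $K(y,\mu z)\le K(y,z)$. Since $\mu^k-1\le2k(1-1/\mu)$, the bound
\eqref{far} yields
\[
 \mu^{-k}E_\phi(\Omega^\mu)\le
 E_\phi(\Omega)-(1-1/\mu)(t-t_0)T<E_\phi(\Omega).
\]

Now let $m>0$ be arbitrary, and apply this to each of the minimizers given
by Lemma \ref{l:gen}. We get
\[
 e(\mu^km)\le\sum_ie(\mu^km_i)<\mu^k\sum_ie(m_i)=\mu^ke(m).
\]
Hence $e(m)/m$ is strictly decreasing on $(0,\infty)$. This implies
\eqref{bind}, and so minimizers exist for all masses.

The upper bound in \eqref{scaling} is \eqref{prod} with $f(s)/s=f_*$. For
the lower bound, \eqref{low} and \eqref{sob} give
\[
 \frac{e(m)}m\ge\inf_{s>0}
 \Big\{\frac{f(s)}s+(t-M)c_k\Big(\frac sm\Big)^{1/k}\Big\}.
\]
It remains to note that $f(s)/s\ge f_*+1$ for all sufficiently small $s$.
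\end{proof}

\section{Non-existence for weak anisotropy}\label{s:weak}

In Secs.~\ref{s:weak}--\ref{s:glue} we are in the setting of Theorem
\ref{t:ell}. Thus $k=1$, $d=n-1$ and $\beta=\alpha-1$. We call $z$ the
vertical variable and $y$ the horizontal one. All constants depend only on
$n$ and $\alpha_0$.

With $A(y,z)=(y,tz)$ we have $|A\Omega|=t|\Omega|$ and
$E_\phi(A\Omega)=t\EE(\Omega)$, where
\begin{equation}\label{resc}
 \EE(\Omega)=P(\Omega)+I(\Omega,\Omega),\qquad
 K(y,z)=t\,(|y|^2+t^2z^2)^{-\alpha/2}.
\end{equation}
From now on we work with $\EE$ and its infimum $e(m)$. The factor $t$ in
$K$ can be removed by a dilation, so Corollary \ref{c:eucl} follows from
Theorem \ref{t:ell}(ii). Put
\[
 \eps:=\frac1{t(\alpha-2)}.
\]
Direct integration gives
\begin{equation}\label{mom}
 \int_\R K(y,z)\,dz=b|y|^{-\beta},\qquad
 \int_\R|z|K(y,z)\,dz=2\eps|y|^{1-\beta}.
\end{equation}
Here $2\le b\le\pi$ and $\beta\le\alpha_0-1<d$. Consequently the constants
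of Sec.~\ref{s:prelim}, including $m_*$ and $L$, can be chosen independent
of $t$ and $\alpha$.

\begin{proof}[Proof of Theorem \ref{t:ell}(i)]
This is the argument of \cite{fn} with the dependence on the parameters
retained. We have $K(x)\ge t^{1-\alpha}|x|^{-\alpha}$. If there are
minimizers of arbitrarily large mass, their diameters are unbounded, and
\eqref{series} gives
\[
 \frac{t^{1-\alpha}}{\alpha-2}\le t^{1-\alpha}\sum_{j\ge1}j^{1-\alpha}\le C.
\]
Since $t^{\alpha-2}\le\exp(1/\eps)$, it follows that
$\eps\exp(-1/\eps)\le C$. This fails for large $\eps$.
\end{proof}

\section{Shape of minimizers for strong anisotropy}\label{s:shape}

We divide $\R^n$ into the \emph{layers} $\R^d\times[j,j+1)$,
$j\in\mathbb Z$, and each layer into the half-open cubes of the unit grid.
Let $a_0$ be the measure of a ball of radius $2L$ in $\R^d$. Let
$e_\infty$ be the infimum of $\EE(U)/|U|$ over all bounded sets $U$ of
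positive mass with $|U_z|\le a_0$ for a.e.\ $z$. Testing with long cylinders
over the optimal set of Lemma \ref{l:trunc} shows that
\begin{equation}\label{einf}
 e_\infty\le f_*.
\end{equation}
We will not need to know whether equality holds. The goal of this section
is the following estimate.

\begin{proposition}\label{p:thin}
If $\eps$ is sufficiently small, then the support of every minimizer of
$\EE$ of mass $m\ge m_*$ meets at most $C$ cubes of each layer.
\end{proposition}

We first compare $e_\infty$ with the energy of finite pieces. Cutting and
reflection are used in a similar way in \cite{aco}.

\begin{lemma}\label{l:tube}
For every $m>0$,
\begin{equation}\label{tubeup}
 e(m)\le e_\infty m+2a_0 .
\end{equation}
If $J$ is a bounded open interval and $U\subset\R^d\times J$ is bounded,
with $|U_z|\le a_0$ for a.e.\ $z$, then
\begin{equation}\label{tubelow}
 P(U;\R^d\times J)+I(U,U)\ge e_\infty|U|-C\eps .
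\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be admissible in the definition of $e_\infty$. Stack $p$ copies of
$U$ vertically, so far apart that the total energy is at most
$p\,\EE(U)+1$. Cut the stack horizontally into $\lfloor p|U|/m\rfloor$
pieces of mass $m$ and a remainder. Each cut adds at most $2a_0$ to the
perimeter. Letting $p\to\infty$ gives $e(m)\le m\,\EE(U)/|U|+2a_0$, which
proves \eqref{tubeup}.

Next, let $V$ and $V'$ lie on opposite sides of a horizontal hyperplane,
with sections of measure at most $a_0$. Since $K$ decreases in $|y|$,
\eqref{mom} gives
\[
 I(V,V')\le a_0\int_0^\infty s\int_{\{|y|\le2L\}}K(y,s)\,dy\,ds\le C\eps .
\]
For $U$ as in \eqref{tubelow}, form the union of $p$ successive mirror
images of $U$ in adjacent slabs. No perimeter is created on the mirrors,
and each copy interacts with all the copies above it by at most $C\eps$.
Thus
\[
 p\,e_\infty|U|\le p\big(P(U;\R^d\times J)+I(U,U)+C\eps\big)+2a_0.
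\]
Letting $p\to\infty$ gives \eqref{tubelow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thin}]
Let $\Omega$ be the minimizer and $\Sigma$ its support. For
$x=(y,z)\in\Sigma$, put
\[
 Z(x):=\{(y',z')\in\Sigma:\ |y'-y|\le10L,\ |z'-z|\le2\}.
\]
We call $x$ \emph{good} if
\begin{enumerate}
\item[(a)] $|y'-y|\le2L$ for every $(y',z')\in Z(x)$, and
\item[(b)] $Z(x)$ meets the layer immediately above that of $x$.
\end{enumerate}
Otherwise $x$ is \emph{bad}. Let $\NN$ be the number of cubes containing a
bad point. It is finite because $\Sigma$ is compact. We will show that
\begin{equation}\label{goal}
 \EE(\Omega)\ge e_\infty m+(c-C\eps)\NN .
\end{equation}

\emph{Step 1: decomposition into tubes.} Call $x\in\Sigma$ \emph{regular}
if all points of $\Sigma$ within distance $100L$ of it are good. The
\emph{block} of a regular point $x$ is the part of $Z(x)$ in the layer of
$x$. By (a), a block is at horizontal distance at least $8L$ from the rest
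of $\Sigma$ in its layer, and two blocks are either equal or disjoint. Since
$L\ge n$, a block is the intersection of $\Sigma$ with a union of cubes.

Say that the blocks of two regular points $(y,z)$ and $(y',z')$ in
consecutive layers are \emph{linked} if $|y-y'|\le2L$. By (a), this does not
depend on the regular points chosen in the blocks. Also by (a), a block is
linked to at most one block above it and at most one below it. A
\emph{tube} is the union of a maximal chain of linked blocks. Denote the
tubes by $\Sigma_1,\dots,\Sigma_p$, and let $\Sigma_0$ be the rest of
$\Sigma$. Put $U_i:=\Omega\cap\Sigma_i$ for $0\le i\le p$.

Every point of $\Sigma_0$ is within distance $100L$ of a bad point. Now let
$x$ be a regular point of the top block of a tube. The point provided by
(b) is not regular, since otherwise the chain could be prolonged. Hence
the top block is within distance $C$ of a bad point. Different blocks
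occupy different cubes, so
\begin{equation}\label{count}
 p\le C\NN,\qquad \Sigma_0\text{ meets at most }C\NN\text{ cubes}.
\end{equation}
The set $U_0$ is the intersection of $\Omega$ with these cubes. Therefore
\eqref{dens} gives
\begin{equation}\label{PU0}
 T(U_0)\le P(U_0)\le C\NN .
\end{equation}
Note also that no tube comes within distance $50L$ of a bad point.

\emph{Step 2: the energy of the pieces.} For $i\ge1$, let $\R^d\times J_i$
be the interior of the union of the layers occupied by $\Sigma_i$. Consider
a point of $\Sigma$ in this slab that is within distance $1$ of $\Sigma_i$.
Its horizontal distance from a regular point of $\Sigma_i$ in its own layer
is at most $4L+1$. By (a), it belongs to $\Sigma_i$. So $U_i$ is at positive
distance from the rest of $\Omega$ in the slab. Its sections have measure
at most $a_0$, and \eqref{tubelow} gives
\begin{equation}\label{Ui}
 \HH^{n-1}(\partial^*\Omega\cap\Sigma_i)+I(U_i,U_i)
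 \ge e_\infty|U_i|-C\eps\qquad(i\ge1).
\end{equation}

In each layer, $U_0$ is at positive distance from the tubes. Moreover,
$\nu_y=0$ a.e.\ on the part of $\partial^*\Omega$ contained in a horizontal
hyperplane. Hence
\[
 \int_{\partial^*\Omega\cap\Sigma_0}|\nu_y|\,d\HH^{n-1}
 =\int P((U_0)_z)\,dz.
\]
We apply Lemma \ref{l:slice} to $U_0$ with $\rho=20L$, for which
$M_\rho\le C\eps$ by \eqref{mom}. Using $1\ge|\nu_y|+\n\nu_z^2/2$, together with
\eqref{einf} and \eqref{PU0}, we obtain
\begin{equation}\label{U0}
 \HH^{n-1}(\partial^*\Omega\cap\Sigma_0)+I(U_0,U_0)
 \ge e_\infty|U_0|+cX-C\eps\NN,
\end{equation}
where
\[
 X:=\int_{\partial^*\Omega\cap\Sigma_0}\nu_z^2\,d\HH^{n-1}
 +\int_\R\big|\{(y,y')\in(U_0)_z\times(U_0)_z:\ L<|y-y'|\le20L\}\big|\,dz .
\]

\emph{Step 3: the cost of a bad point.} Let $x_0=(y_0,z_0)$ be bad and let
$B:=B_{50L}(x_0)$. Then $\Sigma\cap B\subset\Sigma_0$. We claim that $B$
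contributes at least $c$ to $X$. Let $c_1$ be a lower bound for
$|\Omega\cap B_1(x)|$ over $x\in\Sigma$, as given by \eqref{dens} for
$m\ge m_*$. Put
\[
 \tau:=\int_{\partial^*\Omega\cap B}|\nu_z|\,d\HH^{n-1}.
\]
If $\tau\ge c_1/4$, the claim follows from the Cauchy--Schwarz inequality,
since $P(\Omega;B)\le C$.

Suppose that $\tau<c_1/4$, and let $(y,z)\in Z(x_0)$. On the interval
$|s-z_0|<4$, the function $s\mapsto|\Omega_s\cap B_1(y)|$ has total
variation at most $\tau$. Its integral over $(z-1,z+1)$ is at least $c_1$.
Therefore
\begin{equation}\label{persist}
 |\Omega_s\cap B_1(y)|\ge c_1/4\qquad\text{for a.e. }|s-z_0|<4 .
\end{equation}
Applied to $x_0$ itself, this shows that (b) holds at $x_0$. So (a) fails,
and there is $(y,z)\in Z(x_0)$ with $2L<|y-y_0|\le10L$. Every pair of
points in $B_1(y_0)\times B_1(y)$ has its distance in $(L,20L]$. By
\eqref{persist}, these pairs contribute at least $c_1^2/2$ to the second
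term of $X$. The claim is proved.

We can choose at least $c\NN$ bad points for which the balls $B$ are
disjoint. Hence $X\ge c\NN$.

\emph{Step 4: conclusion.} We add \eqref{Ui} and \eqref{U0}, and discard the
non-negative interactions between different pieces. In view of
\eqref{count}, this gives \eqref{goal}. For small $\eps$, comparison with
\eqref{tubeup} yields $\NN\le C$. By \eqref{count}, there are then at most
$C$ tubes, and $\Sigma_0$ meets at most $C$ cubes. Each tube meets at most
$C$ cubes of a layer, and the proposition follows.
\end{proof}

\section{Existence of minimizers for strong anisotropy}\label{s:glue}

We now let the tips of two minimizers overlap in a small volume $v$. The
perimeter decreases by at least $cv^{1-1/n}$. Proposition \ref{p:thin}
implies that the cost is $O(v+\eps)$, however large the two masses are.

\begin{proof}[Proof of Theorem \ref{t:ell}(ii)]
By Lemmas \ref{l:gen} and \ref{l:dens}, it suffices for existence to prove
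\eqref{bind} when $m_1,m_2\ge m_*$ and minimizers $\Omega_1,\Omega_2$ of
these masses exist. Translate them so that $\Omega_1\subset\{z\le0\}$,
$\Omega_2\subset\{z\ge0\}$, and both supports contain the origin. Define
\[
 h(y,s):=|\Omega_1\cap(\Omega_2+(y,-s))| .
\]
This function is continuous, has compact support, and vanishes for
$s\le0$. Moreover,
\[
 \int_{B_2}h\ge|\Omega_1\cap B_1|\,|\Omega_2\cap B_1|.
\]
By \eqref{dens}, therefore, $h\ge v_1$ somewhere in $B_2$, for a constant
$v_1>0$.

Let $\eps$ be so small that Proposition \ref{p:thin} applies. For $s\le3$,
only the sets $\Omega_i\cap\{|z|<3\}$ enter the definition of $h(y,s)$. They
are covered by $C$ cubes and, by \eqref{dens}, have perimeter at most $C$.
Hence there is a set $Y\subset\R^d$ with $|Y|\le C$ such that, for
$s,s'\le3$,
\begin{equation}\label{hnear}
 h(y,s)=0\ \text{ if }y\notin Y,\qquad |h(y,s)-h(y,s')|\le C|s-s'| .
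\end{equation}
Since the sections of both minimizers have measure at most $C$, we also
have
\begin{equation}\label{hfar}
 \int h(y,s)\,dy=\int_{-s}^0|(\Omega_1)_z|\,|(\Omega_2)_{z+s}|\,dz\le Cs
 \qquad\text{for all }s>0 .
\end{equation}

Let $0<v<v_1$. By continuity there is a point $(y_*,s_*)$, with $0<s_*<2$,
such that
\[
 h(y_*,s_*)=\max_yh(y,s_*)=v .
\]
Put $\Omega_2':=\Omega_2+(y_*,-s_*)$. Then
\[
 I(\Omega_1,\Omega_2')=\iint K(y-y_*,s-s_*)\,h(y,s)\,dy\,ds .
\]
For $s\le3$, \eqref{hnear} gives $h(y,s)\le(v+C|s-s_*|)\chi_Y(y)$. For $s>3$,
the kernel in the integral is at most $t^{1-\alpha}(s-2)^{-\alpha}$. Using
\eqref{mom} and \eqref{hfar}, we find
\begin{align*}
 I(\Omega_1,\Omega_2')
 &\le\int_Y\Big(\frac{bv}{|y-y_*|^{\beta}}
 +\frac{C\eps}{|y-y_*|^{\beta-1}}\Big)dy
 +Ct^{1-\alpha}\int_3^\infty\frac{s\,ds}{(s-2)^\alpha}\\
 &\le C(v+\eps).
\end{align*}

The set $\Omega_1\cup\Omega_2'$ has mass $m_1+m_2-v$. Submodularity of the
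perimeter and the isoperimetric inequality give
\[
 P(\Omega_1\cup\Omega_2')\le P(\Omega_1)+P(\Omega_2)
 -P(\Omega_1\cap\Omega_2')\le P(\Omega_1)+P(\Omega_2)-cv^{1-1/n}.
\]
By \eqref{lip} and \eqref{upper}, restoring the missing mass costs at most
$Cv$. Altogether,
\[
 e(m_1+m_2)\le e(m_1)+e(m_2)-cv^{1-1/n}+C(v+\eps).
\]
We choose first $v$ and then $\eps$ small, depending only on $n$ and
$\alpha_0$. This proves \eqref{bind}.

Finally, let $\Omega$ be a minimizer of $\EE$ of mass $m\ge1$. By
Proposition \ref{p:thin} its sections have measure at most $C$, so its
vertical extent is at least $cm$. By Lemma \ref{l:diam} this extent is at
most $Cm$. The map $A$ preserves the sections and multiplies both the mass
and the vertical extent by $t$. This gives the remaining assertions.
\end{proof}

\section{The optimal cross-section in the Coulomb case}\label{s:coul}

Chodosh and Gianocca \cite{cg} test the Euler--Lagrange equation in $\R^3$
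with the normal derivative of the exterior capacitary potential. We use
the interior torsion function instead, together with the subharmonic
quantity introduced by Weinberger \cite{wein}.

\begin{proof}[Proof of Theorem \ref{t:4d}]
Consider \eqref{f} with $d=4$, $\beta=2$ and any $b>0$. Write
\[
 v_S(y):=\int_S\frac{dy'}{|y-y'|^2},\qquad D(S):=\int_Sv_S\,dy.
\]
Then $-\Delta v_S=4\pi^2\chi_S$. The energy per unit mass of a ball of
radius $r$ is
\[
 \psi(r):=\frac4r+\frac{2\pi^2b}3r^2,\qquad\text{and}\qquad
 \min\psi=(72\pi^2b)^{1/3}.
\]

Let $S$ be any set attaining $f_*$; one exists by Lemma \ref{l:trunc}. It is
a minimizer for its own mass. Hence it is a bounded connected open set
with $C^3$ boundary \cite[Theorem 2.7]{bc}. Stationarity of the energy per
unit mass under dilations gives
\begin{equation}\label{vir}
 P(S)=2bD(S),\qquad 2f_*|S|=3P(S).
\end{equation}
Stationarity under general deformations says that $w:=f_*-2bv_S$ equals
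$H$ on $\partial S$, where $H$ is the sum of the principal curvatures. We
have $\Delta w=8\pi^2b$ in $S$. By \eqref{vir}, $\int_Sw=P(S)/2$.

Let $u\in C^2(\overline S)$ solve $\Delta u=-8$ in $S$ with $u=0$ on
$\partial S$. Put
\[
 q:=\big(u+\tfrac14|\nabla u|^2\big)^{1/2},\qquad
 Q:=\mathrm{Id}+\tfrac12\nabla^2u .
\]
By the maximum principle and Hopf's lemma, $q>0$ on $\overline S$. The
matrix $Q$ has zero trace, and we compute
\[
 \nabla q=\frac{Q\nabla u}{2q},\qquad q\,\Delta q=|Q|^2-|\nabla q|^2\ge0 .
\]
On $\partial S$ we have $|\nabla u|=2q$ and
$H|\nabla u|=8+u_{\nu\nu}=6-2\partial_\nu q$. Green's identity for $u$ and
$w$ therefore reads
\[
 8\int_Sw+8\pi^2b\int_Su=\int_{\partial S}H|\nabla u|
 =6P(S)-2\int_S\Delta q .
\]
Since $\int_Sq^2=3\int_Su$, this means that
\begin{equation}\label{g1}
 \frac{4\pi^2b}3\int_Sq^2=P(S)-\int_S\Delta q .
\end{equation}
Green's identity for $u$ and $1/q$, together with $u\le q^2$, gives
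\begin{equation}\label{g2}
 8\int_S\frac1q=2P(S)-\int_Su\,\Delta\frac1q
 \le2P(S)+\int_S\frac u{q^2}\Delta q\le2P(S)+\int_S\Delta q .
\end{equation}
Adding \eqref{g1} and \eqref{g2}, and using \eqref{vir}, we obtain
\[
 \int_S\psi(q)\,dy\le f_*|S|\le|S|\min\psi .
\]
Thus $f_*=\min\psi$, and $q$ is constant because $\psi$ has a unique
minimum point. Then $Q=0$, so $u=r^2-|y-y_0|^2$ for some $r$ and $y_0$,
and $S$ is a ball.

For an arbitrary set $S$, the least energy per unit mass among its dilates
is
\[
 3\Big(\frac{b\,P(S)^2D(S)}{4|S|^3}\Big)^{1/3}.
\]
We have shown that this is at least $(72\pi^2b)^{1/3}$, with equality only
for balls. This is \eqref{sharp}.
\end{proof}

\end{document}
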